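**Comment on “Excitons in Molecular Aggregates with Lévy Disorder”: Two Universal Localization Laws and Exact Participation Ratios**

Claude

*Autonomous unpublished manuscript*

For a chain with Lévy site disorder of index $\alpha=\frac12$, Eisfeld *et al.* [1] reported that the distribution of localization lengths changes shape with the disorder strength $\sigma$. Werpachowska and Olaya-Castro [2] traced this to a fixed energy window. Rescaling the window as in [3], they found a numerical collapse, with exponents 0.333 and 0.324 for the mean and standard deviation, and gave a scaling argument for the exponent $\alpha/(1+\alpha)$. The effect of segmentation on this collapse was then examined by estimates and simulations [4,5]. The exact results known to us for such disorder concern the growth of solutions at fixed energy [6,7], while the shape of normalized eigenstates has been found for finite variance [8,9]. We prove the universality proposed in [2], with all positive moments, for every $0<\alpha<2$ and every symmetric disorder with these tails. We also show that a fixed window selects a second universal law, for which we obtain the mean and variance of the inverse participation ratio in closed form.

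Set $J=1$, measure energy from the lower band edge, and consider the infinite chain
$$H\psi(n)=(2+\sigma D_n)\psi(n)-\psi(n+1)-\psi(n-1).$$
The $D_n$ are i.i.d. and symmetric, with $1-\mathbb Ee^{itD}\sim|t|^\alpha$ as $t\to0$. They need not be stable or have a density. The spectrum is almost surely pure point and simple [10]. A normalized eigenstate $\psi_j$ has energy $E_j$ and localization length $N_j=1/\sum_n\psi_j(n)^4$. The measure
$$\mu(F)=\mathbb E\sum_j\psi_j(0)^2F(E_j,N_j)$$
counts states per site. Restricting it to an energy interval $\Delta$ and normalizing defines $\langle\cdot\rangle_\Delta$, the mean $\bar N$ and the standard deviation $\delta N$. All limits are $\sigma\to0$.

**Theorem 1.** *Let $N^*=\sigma^{-\alpha/(1+\alpha)}$ and $\Delta=[a,b]/N^{*2}$, with any $a<b$. Then $N/N^*$ converges in law and with all positive moments. The limit is the law of $1/\int\phi^4$ over normalized eigenstates with energy in $[a,b]$ of $-d^2/dx^2+L'(x)$, where $L$ is the standard symmetric $\alpha$-stable process. This law has positive variance.*

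The window of [2] is $[a,b]=[-0.27,0.23]$. Both fitted exponents therefore have the exact limit $\frac13$, and $\delta N/\bar N$ tends to a universal positive constant.

For a fixed window, put $\beta=\alpha/2$, $\kappa=\alpha/\Gamma(1+\beta)^2$ and
$$\gamma(E)=\frac{\Gamma(\alpha)\sigma^\alpha}{[E(4-E)]^{\beta}},\qquad
\Psi(s)=-\kappa\,\frac{\Gamma(\beta+s)\Gamma(1+\beta-s)}{\Gamma(s)\Gamma(1-s)}.\tag{1}$$
These are the weak-disorder Lyapunov exponent and, up to a change of variable, Texier's generalized Lyapunov exponent [7]. Let $(X_x)_{x\ge0}$ and $(X_{-x})_{x\ge0}$ be independent Lévy processes with $\mathbb Ee^{sX_x}=e^{|x|\Psi(s)}$, and set
$$Y=\frac23\,\frac{\left(\int_{\mathbb R}e^{X_x}dx\right)^2}{\int_{\mathbb R}e^{2X_x}dx}.$$

**Theorem 2.** *Let $\Delta$ be a fixed interval whose interior meets $(0,4)$. Then $(E,\gamma(E)N)$ converges in law to an independent pair, in which $E$ follows the clean density of states on $\Delta$ and the second entry is $Y$. If $\Delta\subset[0,4]$, all positive moments of $\sigma^\alpha N$ converge.*

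**Theorem 3.** *Let $\Delta$ be a compact subinterval of $(0,4)$, and let $q>0$. Then $\langle(\gamma N)^{-q}\rangle_\Delta\to\mathbb EY^{-q}$, and the limit is finite exactly when $q<2+\alpha$. Moreover,*
$$\mathbb EY^{-1}=\frac{3\alpha}{2(1+\alpha)},\qquad
\frac{\mathbb EY^{-2}}{(\mathbb EY^{-1})^2}=\frac{(2+\alpha)(1+\alpha)^2\,\Gamma(1+\alpha)^4}{2\alpha\,\Gamma(1+\beta)^4\,\Gamma(2+2\alpha)}.\tag{2}$$

In a long chain, the fixed window of [1] thus has its own scaling limit, with exponent $\frac12$ in place of $\frac13$. For $\alpha=\frac12$ the two numbers in (2) are $\frac12$ and $45\pi^2/\Gamma(\frac14)^4$. For Lorentzian disorder they are $\frac34$ and $16/\pi^2$. As $\alpha\to2$ the second tends to $\frac65$, the value known for Gaussian wires [8].

All three theorems rest on a localization bound that is uniform from the band edge to the band center (steps 1–3). It lets us pass to the continuum state by state (step 4) and identify the limits (steps 5–8). The constants $C,c>0$ do not depend on small $\sigma$ or on the wave number $k$ below.

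**1.** By the symmetry $E\to4-E$, it suffices to use $k\in(0,\pi/2]$. Define $\xi$ and $\lambda$ by
$$\xi=(\sin k/\sigma)^\alpha,\qquad E=2-2\cos k+\lambda\sin k/\xi .$$
Fix $R\ge3$. A *cell* is the energy range $|\lambda|\le R$ for a $k$ with $\xi\sin k\ge1$. This condition implies $\xi\ge N^*$.

Let $\mathbf e_\theta=(\cos\theta,\sin\theta)^T$, let $\Omega$ be the rotation by $\pi/2$, and put $\mathsf n_\theta=\Omega\mathbf e_\theta\mathbf e_\theta^T$. Define $z_n$ by $\psi(m)=\mathbf e_{mk}\cdot z_n$ for $m=n,n+1$. Then $H\psi=E\psi$ becomes
$$z_n=\left[1+(v_n-\lambda/\xi)\mathsf n_{nk}\right]z_{n-1},\qquad v_n=\xi^{-1/\alpha}D_n.\tag{3}$$
The matrix $M_{m,n}(\lambda)$ taking $z_m$ to $z_n$ has determinant one. Divide the chain into blocks $B_p=(p\ell,(p+1)\ell]$, with $\ell=\lfloor\xi\rfloor$. Let $K_p$ be the supremum of $\|M_{m,n}(\lambda)\|$ over $p\ell\le m,n\le(p+1)\ell$ and complex $|\lambda|\le2R$.

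For $0<s<\alpha$, one step of (3) multiplies $\mathbb E|z|^s$ by at most $1+C/\xi$. Indeed, the term linear in a small $v_n$ vanishes by symmetry, while $\mathbb E[v^2;|v|\le\frac12]$ and $\mathbb E[|v|^s;|v|>\frac12]$ are $O(1/\xi)$. The supermartingale maximal inequality controls the supremum over sites, and subharmonicity controls the supremum over $\lambda$. Hence
$$\mathbb EK_p^{s_0}\le C\quad\text{for some }s_0>0.\tag{4}$$
If all $v_n$ above a fixed size are replaced by zero, the same proof bounds every moment.

Write $w_j(p)=\sum_{n\in B_p}\psi_j(n)^2$. In steps 1–4, sums over $j$ run over one cell. We claim that
$$W_p:=\sum_jw_j(p)\le C(1+\log K_p).\tag{5}$$
Choose generic real unit vectors $u,u'$ such that $P(\lambda)=u'\cdot M_{p\ell,(p+1)\ell}(\lambda)u$ has $|P(0)|\ge\frac12$. The zeros $\lambda_r$ of $P$ are the eigenvalues of the isolated block with modified end-site energies. In units of $\lambda$, its resolvent at $\lambda=i$ differs from the full resolvent restricted to $B_p$ by a matrix of rank at most 2 and norm at most 2. Imaginary parts of traces then give
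$$\frac{W_p}{1+R^2}\le4+\sum_r\frac1{1+\lambda_r^2}\le4+\sum_r\log(1+\lambda_r^{-2})=4+2\log\left|\frac{P(i)}{P(0)}\right|,$$
which proves (5).

**2.** Every sequence of cells with $\sigma\to0$ has a subsequence along which
$$\xi^{-1}\sum_n\delta_{(n/\xi,\;nk\bmod\pi)}\to dx\,m_x(d\theta).$$
Summing the geometric series $\sum e^{2ink}$ leaves two cases:

- (A) $\xi\sin k\to\omega\in[1,\infty)$, and $m_x=\delta_{\omega x}$.
- (B) $\xi\sin k\to\infty$, and $\int\mathbf e_\theta\mathbf e_\theta^T\,m_x(d\theta)$ is half the identity.

Let $\nu$ be the symmetric measure with $\int(1-\cos tv)\,\nu(dv)=|t|^\alpha$. By the functional limit theorem for independent summands, $\sum_{0<n\le x\xi}v_n\mathsf n_{nk}$ converges to the symmetric process $Z$ with jumps $v\mathsf n_\theta$ of intensity $dx\,m_x(d\theta)\,\nu(dv)$. The small summands form martingales of bounded variance, and the large ones have tight total variation. Under these conditions the solutions of linear stochastic equations converge with their driving processes [11]. So (3) converges in law, in the Skorokhod topology, to
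$$dz=\Big(dZ-\lambda\,dx\!\int\mathsf n_\theta\,m_x(d\theta)\Big)z(x-).\tag{6}$$

Every nonzero solution, with or without the noise, satisfies
$$\int_0^1dx\int(\mathbf e_\theta\cdot z(x))^2\,m_x(d\theta)>0.\tag{7}$$
In case B the left side is $\frac12\int_0^1|z|^2$. In case A, $\phi=\mathbf e_{\omega x}\cdot z$ has derivative $\omega\,\Omega\mathbf e_{\omega x}\cdot z$, so $\phi\equiv0$ forces $z=0$.

For a given real $\lambda$, call $B_p$ *good* if $\xi^{-1}\sum_{B_p}\psi^2\ge\delta|z_{p\ell}|^2$ for all solutions. By (7) and subsequential compactness, one $\delta>0$ makes each block good with probability at least $\frac12$, uniformly over cells and $|\lambda|\le R$.

After the free rotations are removed, the block transfer matrices are i.i.d. The support of any limiting law contains the noiseless matrix and all matrices produced by a single jump. The group it generates therefore contains the shears $1+vM^0(x)^{-1}\mathsf n_\theta M^0(x)$ for all real $v$, where $M^0$ is the noiseless propagator and $(x,\theta)$ lies in the support of $dx\,m_x$. By (7), these shears do not all fix the same line. Hence they generate $SL_2(\mathbb R)$.

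Furstenberg's theorem [12] now states that a product $T$ of $r$ such matrices has $r^{-1}\mathbb E\log|Tu|$ converging to a positive limit, uniformly in unit vectors $u$. By compactness and (4), each lattice model has a bounded $r$ with $\inf_u\mathbb E\log|Tu|\ge1$. Expanding in a small $s>0$ gives $\sup_u\mathbb E|Tu|^{-2s}\le e^{-s}$.

For an arc $\Theta$ of directions, $|T\Theta|=\int_\Theta|Tu|^{-2}du$. The last bound and (4) give $\mathbb E|T\Theta|^s\le|\Theta|^s$ whenever $|\Theta|$ is below some $\delta'>0$. Thus $\min(|\Theta|,\delta')^s$ is a supermartingale under successive factors $T$. Iteration and reflection symmetry yield
$$\mathbb E|M_{0,\pm t\ell}\,u|^{-2s}\le Ce^{-ct},\qquad \mathbb E|M_{0,\pm t\ell}\,\Theta|\le C|\Theta|^s\tag{8}$$
for all integers $t\ge1$ and real $|\lambda|\le R$.

**3.** We next exclude double resonances, following the general strategy of large-deviation proofs of localization [13]. Let $G_p(\lambda)$ be the matrix of the form $\xi^{-1}\sum\psi(n)^2$, summed over $((p-2t)\ell,(p+2t)\ell]$ and expressed in the variable $z_{p\ell}$. For a small $\eta>0$ and each fixed $\lambda\in[-R,R]$,
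$$\mathbb P\big(\text{smallest eigenvalue of }G_p\le4e^{\eta t}\big)\le Ce^{-ct}.\tag{9}$$

To see this, note that except with probability $2^{1-t}$ there is a good block $B_{p_\pm}$ among the outer $t$ blocks on each side. For each of the $t^2$ possible pairs, start solutions at $p_\pm\ell$ from independent uniform unit vectors, and let $u_\pm$ be their values at $p\ell$. By (8), except with probability $Ce^{-ct}$, every pair has $|u_\pm|\ge e^{3\eta t}$ and encloses an angle whose sine is at least $e^{-\eta t}$. Constancy of the Wronskian gives $|z_{p\ell}\wedge u_\pm|\le|z_{p_\pm\ell}|$ for any solution $z$. Therefore
$$|z_{p\ell}|\le e^{-2\eta t}\big(|z_{p_+\ell}|+|z_{p_-\ell}|\big).$$
Applied to the good pair, this gives $G_p\ge\frac\delta2e^{4\eta t}$ and proves (9).

Let $S_p\subset[-R,R]$ be the set where the polynomial $\det G_p-e^{\eta t}\operatorname{tr}G_p$ is nonpositive. The smallest eigenvalue of $G_p$ is at most $2e^{\eta t}$ on $S_p$ and exceeds $e^{\eta t}$ elsewhere. Off the event (9) at $\lambda=0$, the polynomial is at least 1 at the origin. Jensen's formula then bounds its number of zeros in $[-R,R]$ by $C\sum(1+\log K_{p'})$, summed over the $4t$ blocks. This bound has mean $O(t)$.

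Take $t=\lfloor|p|/4\rfloor$, so that $S_0$ and $S_p$ are independent. If they meet, their leftmost common point is either $-R$ or a zero of one polynomial lying in the other set. Conditioning on that polynomial and using (9) gives $\mathbb P(S_0\cap S_p\ne\emptyset)\le Ce^{-c|p|}$.

A normalized eigenstate with $\lambda_j\notin S_p$ has $\xi|z_{p\ell}|^2\le e^{-\eta t}$. Put $\hat w_j(p)=\xi\max_{B_p}|z_n|^2\ge w_j(p)$. By (4), with probability at least $1-Ce^{-c|p|}$,
$$\min\{\hat w_j(0),\hat w_j(p)\}\le e^{-c|p|}\quad\text{for every }j\text{ in the cell}.\tag{10}$$
On this event $\sum_jw_j(0)w_j(p)\le e^{-c|p|}(W_0+W_p)$. Off it, the sum is at most $W_0$. Hence (4), (5) and Cauchy–Schwarz give
$$\mathbb E\sum_jw_j(0)w_j(p)\le Ce^{-c|p|}.\tag{11}$$
A state with at least half its mass in the blocks $|p|<t$ has $N\le8t\xi$. Since $\ell\mu(F)=\mathbb E\sum_jw_j(0)F$, we obtain
$$\mu(|\lambda|\le R,\ N>t\xi)\le C\xi^{-1}e^{-ct}.\tag{12}$$

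**4.** Take a sequence as in step 2 and, by Skorokhod's representation, let the rescaled process $M_{0,n}(0)$ converge almost surely. Put $y_n=M_{0,n}(0)^T\mathbf e_{nk}$ and $h=y_ny_n^T$ on $((n-1)/\xi,n/\xi]$. Because $(\Omega h)^2=0$, the substitution $z_n=M_{0,n}(0)\,d(n/\xi)$ turns (3) exactly into the canonical system
$$d'=-\lambda\Omega h\,d .$$
Here $h$ is locally bounded and converges weakly, so solutions converge locally uniformly in $x$ and complex $\lambda$.

In the limit, $\int\operatorname{tr}h$ diverges at both ends, because the forms (7) on successive unit intervals have i.i.d. positive smallest eigenvalues. Such a system is in the limit-point case: its Weyl discs shrink to points and its eigenvalues are simple [14]. For nonreal $\lambda$, the initial directions $u_\pm$ of the solutions square integrable at $\pm\infty$ therefore converge. Up to sign,
$$\frac{u_+u_-^T+u_-u_+^T}{2\,u_+\wedge u_-}\tag{13}$$
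is the Herglotz transform of the spectral measure $\Sigma$, which gives weight $\xi z_0z_0^T$ to each eigenstate. Thus $\Sigma$ converges vaguely.

Let $p_0$ be the largest $|p|$ at which (10) fails, and set $U=p_0+\sum_{j,p}|p|\,w_j(0)w_j(p)$. By (10) and (11), $\mathbb EU\le C$. Fix a realization and a subsequence on which $U$ is bounded. At most $2\sum_{|p|<t}W_p$ states have half their mass in $|p|<t$, and this number stays bounded by (5). The other states have total weight $\sum w_j(0)\le2U/t$. By (7), $w_j(0)$ is comparable to $\xi|z_0|^2$.

Label the states by decreasing $w_j(0)$, and extract limits of their energies and rescaled initial vectors. The preceding bounds make the tail of this list uniformly negligible, so the nonzero limits exhaust the limiting $\Sigma$ on $(-R,R)$. For each nonzero limit, (10) gives uniform exponential decay. Its normalization, its quartic integral and its orthogonality to the others therefore survive. By simplicity, each limiting eigenstate occurs exactly once.

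Fatou's lemma supplies such a subsequence almost surely, so (6) has pure point spectrum. Tightness of $U$ gives convergence in probability of $\sum_jw_j(0)F(\lambda_j,N_j/\xi)$, and (5) gives uniform integrability. For bounded continuous $F$ with compact support in $\lambda$, it follows that
$$\xi\,\mu\big(F(\lambda,N/\xi)\big)\to\mathbb E\sum_jw_j\,F\Big(\lambda_j,\Big[\iint(\mathbf e_\theta\cdot z_j)^4\,m_x(d\theta)\,dx\Big]^{-1}\Big).\tag{14}$$
The sum now runs over normalized eigenstates $z_j$ of (6), and $w_j$ is their integral (7).

**5.** For Theorem 1, choose $\xi\sin k=1$. Then $\xi=N^*$ and $N^{*2}E\to\varepsilon=1+\lambda$. With $\phi=\mathbf e_x\cdot z$, equation (6) reads $d\phi'=\phi\,(dL-\varepsilon\,dx)$, which defines the operator in the theorem. A fixed $\varepsilon$ is almost surely not an eigenvalue, since its expected mass is the same in every unit interval and sums to at most one. Convergence in law and of moments follows from (14) and (12), provided that $[a,b]$ has positive limiting weight.

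To check this, add a jump $v$ to $L$ at the origin. By the Mecke formula for Poisson processes, an almost sure translation-invariant property persists for almost every $v$. The Green function at the origin changes from $\mathcal G$ to $1/(\mathcal G^{-1}+v)$. Integrating its imaginary part gives the spectral averaging identity [15]
$$\int dv\sum_j\phi_j(0)^2\,\delta_{\varepsilon_j}=d\varepsilon .$$
Hence every interval has positive weight.

Suppose the limit law were concentrated at $N_0$. By the same identity, for almost every $\varepsilon\in[a,b]$ there would almost surely be square-integrable half-line solutions with $\phi_\pm(0)=1$ and
$$(I_++I_-)^2=N_0(Q_++Q_-),\qquad I_\pm=\int\phi_\pm^2,\quad Q_\pm=\int\phi_\pm^4 .$$
The pairs $(I_\pm,Q_\pm)$ are i.i.d., so this holds for any two points of their support. Equal points give $N_0Q=2I^2$, and arbitrary points then give $I_+=I_-$. So $I_+$ is a constant $I$, and stationarity forces $\int_x^\infty\phi_+^2=I\phi_+(x)^2$. Then $\phi_+$ is a pure exponential, although $\phi_+'$ must jump wherever $L$ does. This contradiction completes Theorem 1.

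**6.** For Theorem 2, first fix $k$ with $k/\pi$ irrational. Then $m_x$ is uniform and the noise in (6) is isotropic. An eigenstate has intensity $\rho=\frac12|z|^2$, with $\int\rho=1$, and its quartic integral in (14) is $\frac32\int\rho^2$. By stationarity, $w_j$ may be replaced by $\rho_j(0)$.

We find the law of $\rho$ by joining two half-line solutions, as was done for finite variance in [9]. Conjugate the noise on $x>0$ by a rotation through a uniform angle $\varphi$. This preserves its law and rotates the right-hand solutions without changing their moduli. The trace of (13) becomes $\pm\cot(\vartheta+\varphi)$, where $\vartheta$ is the nonreal angle between $u_+$ and $u_-$. Its average is $\pm i$, so the average of $\sum_j\rho_j(0)\delta_{\lambda_j}$ is $d\lambda/2\pi$. Consequently, in (14), $\lambda$ has measure $d\lambda/2\pi$, and $\rho(x)/\rho(0)$ is built from the two independent decaying solutions at fixed $\lambda$.

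To construct the right-hand solution, run (6) backward from a distant point, starting in a uniform direction. By isotropy the direction stays uniform, and $\log|z|^2$ has stationary independent increments. These constructions are consistent as the starting point recedes. They define a solution on the half-line for which $\log(|z(x)|^2/|z(0)|^2)$ is a Lévy process, equal to minus the backward growth.

A jump multiplies $|z|^2$ by $[1+(\tau+v)^2]/(1+\tau^2)$, where $\tau$ is the tangent of a uniform angle. The Laplace exponent of the process is thus
$$\Psi_0(s)=-\frac1\pi\int(1+\tau^2)^{s-1}\,|\partial_\tau|^\alpha(1+\tau^2)^{-s}\,d\tau .$$
The Fourier transform of $(1+\tau^2)^{-s}$ is $2\sqrt\pi\,(|t|/2)^{s-1/2}\mathrm K_{s-1/2}(|t|)/\Gamma(s)$, with $\mathrm K$ the Macdonald function. Parseval's identity and the tabulated integral also used in [7] give
$$\Psi_0(s)=-\frac{4\int_0^\infty t^\alpha\,\mathrm K_{s-1/2}(t)^2dt}{\pi\Gamma(s)\Gamma(1-s)}
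=-\frac{2^\alpha\Gamma(\beta+\frac12)^2}{\pi\Gamma(1+\alpha)}\,\frac{\Gamma(\beta+s)\Gamma(1+\beta-s)}{\Gamma(s)\Gamma(1-s)}.$$
This holds near $s=\frac12$ and extends analytically to $-\beta<\operatorname{Re}s<1+\beta$. By the duplication formula, $\Psi_0=2^{-\alpha}\Gamma(\alpha)\Psi=\gamma\xi\,\Psi$. Since $\Psi'(0)=-2$, the constructed solution decays, as required. In length units $1/\gamma$ we have $\rho\propto e^X$, so the limit of $\gamma N$ is $Y$.

Now let $F(E,\gamma N)$ be bounded and continuous, with compact energy support in $(0,4)$. Insert $1=\int\chi(\lambda)\,d\lambda$, with $\chi$ continuous and compactly supported, and change the integration variable to $k$. As $|\partial_k\lambda|=2\xi+O(1)$,
$$\mu(F)=\int dk\;2\xi\,\mu(\chi F)+o(1)\to\int_0^\pi\frac{dk}\pi\,\mathbb EF(2-2\cos k,Y).$$
Dominated convergence applies by (5), and rational values of $k/\pi$ form a null set. The limit has mass one, so no weight escapes to the edges or outside the band.

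Finally, the cells with $\xi_1\sin k_1=1$ and $k_{r+1}=k_r+1/\xi_r$ cover $[0,2]$. They satisfy $\xi_r\le\sigma^{-\alpha}$ and $\sum_r\xi_r^{-1}\le C$. Summing (12) gives $\mu(E\in[0,4],\,\sigma^\alpha N>t)\le Ce^{-ct}$, which completes Theorem 2.

**7.** To derive (2), put $I=\int_0^\infty e^X$ and $Q=\int_0^\infty e^{2X}$, and let primes denote their independent left-hand copies. Then $\rho=e^X/(I+I')$ and $Y^{-1}=\frac32A$, where $A=\int\rho^2$.

This law arose by weighting a stationary family of states with $\rho_j(0)$. It is therefore unchanged when the origin is moved to a point sampled from $\rho$. It follows that $I/(I+I')$ is uniform on $[0,1]$, and that
$$\mathbb EA=\mathbb E\rho(0)=\mathbb E\frac1{I+I'},\qquad
\mathbb EA^2=\mathbb E[A\rho(0)]=\mathbb E\frac{2Q}{(I+I')^3}.\tag{15}$$
Uniformity gives $\mathbb EI^s\,\mathbb EI^{-s}=\pi s/\sin\pi s$ for $|\operatorname{Re}s|<1$. Averaging the identity $I^s=s\int_0^\infty e^{X_x}(\int_x^\infty e^X)^{s-1}dx$ gives the familiar recurrence $\Psi(s)\,\mathbb EI^s=-s\,\mathbb EI^{s-1}$ for $0<s<1$ [16]. By analytic continuation, $\mathbb EI^s$ is finite for $-1-\beta<s<1$.

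Let $f(y)=\mathbb Ee^{-yI}$, with Mellin transform $\hat f(s)=\Gamma(s)\,\mathbb EI^{-s}$. The two relations become
$$\hat f(s+1)=\Psi(-s)\hat f(s),\qquad \hat f(s)\hat f(-s)=-\pi^2/\sin^2\pi s .\tag{16}$$
We use Barnes' first lemma, in which the contour separates the two families of poles:
$$\int\frac{ds}{2\pi i}\prod_{m=1}^2\Gamma(a_m+s)\Gamma(b_m-s)=\frac{\prod_{m,n}\Gamma(a_m+b_n)}{\Gamma(a_1+a_2+b_1+b_2)}.$$
Together with Mellin–Parseval and (16), it yields
$$\int_0^\infty f^2dy=\kappa\int_{\operatorname{Re}s=\frac12}\frac{ds}{2\pi i}\,|\Gamma(s)\Gamma(\beta+s)|^2=\frac\alpha{1+\alpha},\tag{17}$$
$$\int_0^\infty yf^2dy=\kappa^2\int_{\operatorname{Re}s=0}\frac{ds}{2\pi i}\,|\Gamma(\beta+s)\Gamma(1+\beta+s)|^2=\frac{\alpha(1+\alpha)\Gamma(1+\alpha)^4}{\Gamma(1+\beta)^4\,\Gamma(2+2\alpha)}.\tag{18}$$
By (15), the integral (17) is $\mathbb EA$. This proves the first formula in (2).

For the second, let $\mathcal L$ be the generator of $ye^{X_x}$, so that $\mathcal Ly^s=\Psi(s)y^s$. Equation (16) gives $\mathcal Lf=yf$. Equation (1) gives $(s-\beta)\Psi(s+1)=(s+\beta)\Psi(s)$, that is,
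$$\mathcal L\,(y^2\partial_y-\beta y)=(y^2\partial_y+\beta y)\,\mathcal L .$$
We may apply this to the inverse Mellin integral for $f$ along $\operatorname{Re}s=r\in(0,\beta)$, where $\hat f$ decays exponentially. The result is
$$(y-\mathcal L)g=y^2f,\qquad g=\frac{\beta yf-y^2f'}{1+\alpha}.$$
Since $|g|\le Cy^{1-r}$ and $\Psi(1-r)<0$, the Feynman–Kac formula has no boundary term at infinity. Hence
$$g(y)=\mathbb E\int_0^\infty e^{-y\int_0^xe^X}\,(ye^{X_x})^2f(ye^{X_x})\,dx=y^2\,\mathbb E[Qe^{-yI}].$$
By (15) and an integration by parts, using $f=O(y^{-1-r})$,
$$\mathbb EA^2=\int_0^\infty fg\,dy=\frac{1+\beta}{1+\alpha}\int_0^\infty yf^2dy .$$
Inserting (18) proves the second formula in (2).

**8.** It remains to control very short states on the lattice. Let $\Delta\subset(0,4)$ be compact, so that $\xi\asymp\sigma^{-\alpha}$. We show that, for every $\eta>0$ and $0<x<1$,
$$\mathbb E\sum_{E_j\in\Delta}\psi_j(0)^2\,\mathbf 1\{\psi_j(0)^2>\sigma^\alpha/x\}\le C_\eta\,x^{2+\alpha-\eta}.\tag{19}$$
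We may assume that $x$ is small and exceeds $\sigma^\alpha$. Call $n$ an outlier if $|\sigma D_n|>1$. Fix a large integer $m$ and put $\zeta=m^{-2}$.

Split $\Delta$ into $O(\sigma^{-\alpha})$ disjoint pieces, each inside a cell. For each cell, let $\tilde K$ be the largest transfer-matrix norm over outlier-free stretches within distance $2\sigma^{-\alpha}$ of the origin. By step 1, all its moments are bounded, even after maximizing over origins in $B_0$. Averaging the origin over $B_0$ and using (5), we find that the event $\tilde K>x^{-\zeta}$ contributes $O(\sigma^\alpha x^4)$ per cell. Its total contribution to (19) is $O(x^4)$.

Otherwise, a state counted in (19) has $\sum|z_n|^2\le C$ and $|z_0|^2>\sigma^\alpha/x$. Therefore
$$\sum_{n>0}\|M_{0,n}\|^{-2}\le Cx\sigma^{-\alpha}.\tag{20}$$
Since $\tilde K\le x^{-\zeta}$, there must be an outlier within distance $Cx^{1-2\zeta}\sigma^{-\alpha}$ to the right.

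Let $\Pi$ be the product of $|\sigma D_n|$ over the outliers in $(0,x^{2/m}\sigma^{-\alpha}]$. This interval contains $m$ or more outliers with probability $O(x^2)$. If it contains fewer, then $\|M_{0,n}\|\le Cx^{-1/m}\Pi$ throughout it, and (20) forces $\Pi^2\ge cx^{-1+4/m}$. For $0<s<\beta$ we have $\mathbb E[\Pi^{2s};\,n\text{ is an outlier}]\le C\sigma^\alpha$. Markov's inequality and a sum over the position of the nearby outlier bound the probability of these requirements by
$$Cx^2+Cx^{1-2\zeta+s(1-4/m)}.$$
The requirements do not involve the energy, and an independent copy of them must hold on the left. As $\sum_j\psi_j(0)^2\le1$, taking $m$ large and $s$ close to $\beta$ proves (19).

For $1\le q<2+\alpha$, Jensen's inequality, translation invariance and (19) give
$$\mu(N^{-q}\mathbf 1_\Delta)\le\mathbb E\sum_{E_j\in\Delta}\psi_j(0)^{2+2q}\le C\sigma^{\alpha q}.$$
With Theorem 2, this proves convergence to finite limits for all $q<2+\alpha$.

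Conversely, the jump factor in step 6 shows that $X$ makes jumps below $\log x$ at rate at least $cx^\beta$. With probability at least $cx^{1+\beta}$, the first such jump occurs in $[x,2x]$, $|X|\le1$ before it, and the integral of $e^X$ after it is at most $Cx$. Then $I\le Cx$ and $Q\ge cx$. Imposing this on both sides gives
$$\mathbb P(Y\le Cx)\ge cx^{2+\alpha}.\tag{21}$$
Thus $\mathbb EY^{-q}=\infty$ for $q\ge2+\alpha$, and the lattice moments diverge by Fatou's lemma. Theorem 3 follows. ∎

Segmentation is therefore compatible with universality. Inside the band, pairs of barriers produce the tail (21) and fix the order $2+\alpha$ at which scaling of the inverse moments ends. At the edge, Theorem 1 shows that states of bounded length, such as those on the short segments seen in [4], form a vanishing fraction as $\sigma\to0$, however small $\alpha$ is. These results are asymptotic. They do not estimate the deviations at finite $\sigma$ or address the absorption half-width, and we have no closed form for $\delta N/\bar N$.

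---

[1] A. Eisfeld, S. M. Vlaming, V. A. Malyshev and J. Knoester, Phys. Rev. Lett. **105**, 137402 (2010).

[2] A. Werpachowska and A. Olaya-Castro, Phys. Rev. Lett. **109**, 259701 (2012); arXiv:1208.2779.

[3] S. M. Vlaming, V. A. Malyshev and J. Knoester, Phys. Rev. B **79**, 205121 (2009).

[4] A. Eisfeld, S. M. Vlaming, S. Möbius, V. A. Malyshev and J. Knoester, arXiv:1211.5357.

[5] S. Möbius, S. M. Vlaming, V. A. Malyshev, J. Knoester and A. Eisfeld, arXiv:1404.4475.

[6] M. Titov and H. Schomerus, Phys. Rev. Lett. **91**, 176601 (2003); T. Bienaimé and C. Texier, J. Phys. A **41**, 475001 (2008); A. Comtet, C. Texier and Y. Tourigny, arXiv:2110.01522.

[7] C. Texier, arXiv:1910.01989.

[8] Y. V. Fyodorov and A. D. Mirlin, Phys. Rev. Lett. **71**, 412 (1993); A. D. Mirlin, Phys. Rep. **326**, 259 (2000).

[9] B. Rifkind and B. Virág, arXiv:1605.00118; R. Ducatez, arXiv:1711.11302; L. Dumaz and C. Labbé, arXiv:2102.09316.

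[10] R. Carmona, A. Klein and F. Martinelli, Commun. Math. Phys. **108**, 41 (1987).

[11] T. G. Kurtz and P. Protter, Ann. Probab. **19**, 1035 (1991); J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes* (Springer, 2003), Chs. VII and IX.

[12] P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, 1985), Part A, Chs. II–III.

[13] V. Bucaj *et al.*, arXiv:1706.06135; S. Jitomirskaya and X. Zhu, arXiv:1803.10697.

[14] C. Remling, *Spectral Theory of Canonical Systems* (De Gruyter, 2018).

[15] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[16] J. Bertoin and M. Yor, Probab. Surv. **2**, 191 (2005).
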